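\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{The Discrete Convex Min-Max Formula:\\ Its Exact Range and a Strongly Polynomial Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank and Murota proved a min-max formula for minimizing a separable discrete convex function $\Phi$ over the integral points of an integral box-TDI polyhedron. Murota and Tamura extended it to $f+\Phi$, where $f$ is integrally convex or the conjugate of such a function. We strengthen the theorem in two ways. First, we characterize the functions $f$ for which the formula holds for every $\Phi$. This class is strictly larger than the union of the two known ones. Second, for piecewise quadratic $\Phi$, we compute both integral optima in strongly polynomial time (with rounding allowed) on every box-integer polyhedron given by a linear optimization oracle. In particular, the square-sum can be minimized in strongly polynomial time over an M$_2$-convex set, which answers a question of Frank and Murota. The same holds with arbitrary positive weights and for integral submodular flows. The main tool extends the Frank--Tardos theorem from linear to strictly convex separable quadratic objectives.
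\end{abstract}

\tableofcontents

\section{Introduction}

Many problems of discrete optimization ask for an integral point of a polyhedron at which a separable convex function $\Phi$ is smallest. Frank and Murota \cite{FM} showed that one min-max formula covers all such problems on integral box-TDI polyhedra, including flows, tensions, submodular flows, and the intersection of two base-polyhedra. Their theorem raises two questions. How far does the formula extend? Can the two optima be found in strongly polynomial time?

Our goal is to answer both. For the first, we replace the polyhedron by an arbitrary integer-valued function $f$, as Murota and Tamura \cite{MT22} did. They gave two sufficient conditions on $f$. Theorem~\ref{exact} gives a weaker condition that is both necessary and sufficient. For the second, Theorem~\ref{algo} computes both optima when $\Phi$ is piecewise quadratic. It applies to every polyhedron on which the formula holds for all $\Phi$, and it needs no list of inequalities. This matters because most box-TDI systems of interest have exponentially many rows.

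The algorithm uses the ellipsoid method and simultaneous Diophantine approximation. Thus it is not combinatorial, and we do not try to optimize its running time.

\subsection{Notions and notation}

The ground-set $S$ has $n$ elements. We write $wx$ for the scalar product, $x^2$ for the {\bf square-sum} $xx$, and $\|x\|$ for the maximum norm. All polyhedra are rational and all faces are non-empty. For a polyhedron $R\subseteq\RR^S$, let $R_\ZZ:=R\cap\ZZ^S$ and $\mu_R(w):=\inf\{wx:x\in R\}$. A point attaining this infimum is a {\bf $w$-minimizer}.

Let $N(x):=\{z\in\ZZ^S:\|z-x\|<1\}$. A polyhedron $R$ is {\bf box-integer} if it meets each integral box in an integral (possibly empty) polyhedron. Equivalently, each $x\in R$ is a convex combination of points of $R\cap N(x)$. Integral box-TDI polyhedra are box-integer \cite{CGR}. For total dual integrality (TDI) we refer to \cite{Sch}.

A function $\varphi$ on $\ZZ$, with $+\infty$ allowed as a value, is {\bf discrete convex} if the set $\dom\varphi$ where it is finite is a non-empty interval on which $\varphi'(k):=\varphi(k+1)-\varphi(k)$ is non-decreasing. A sum $\Phi(z)=\sum_{s\in S}\varphi_s(z(s))$ of such functions is {\bf separable discrete convex}. Interpolating each $\varphi_s$ linearly between consecutive integers gives a convex function $\overline\Phi$ on $\RR^S$. The letter $\Phi$ always denotes an integer-valued separable discrete convex function. It is {\bf piecewise quadratic} if each $\dom\varphi_s$ is divided by given integral breakpoints into finitely many closed intervals, the {\bf pieces}, on each of which
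\[
\varphi_s(k)=\tfrac12(\alpha k^2+\beta k)+\gamma
\]
with given integers $\alpha\ge0$, $\beta$, $\gamma$. Weighted square-sums and weighted $l_1$-distances, with or without bounds on the variables, are examples.

For $f:\ZZ^S\to\ZZ\cup\{+\infty\}$ with $\dom f\neq\emptyset$ and for $w\in\ZZ^S$, let
\[
f_w(z):=f(z)+wz,\qquad \mu_f(w):=\inf_z f_w(z),\qquad f^\bullet(w):=\sup_z\,[wz-f(z)].
\]
Here $f^\bullet$ is the {\bf discrete conjugate}. The function $f$ is {\bf integrally convex} if each convex combination $x=\sum\lambda_ix_i$ of points of $\dom f$ is also a convex combination $\sum\lambda'_jz_j$ of points of $N(x)$ with $\sum\lambda'_jf(z_j)\le\sum\lambda_if(x_i)$. If $R$ is box-integer, the indicator function $f$ of $R_\ZZ$ is integrally convex and $\mu_f=\mu_R$.

Given a rational $w$, an {\bf optimization oracle} for $R\ne\emptyset$ returns a $w$-minimizer or a recession direction $r$ with $wr<0$. A {\bf radius} of $R$ is a positive integer $\rho$ such that each face of $R$ meets $[-\rho,\rho]^S$. For a polytope, $2n$ oracle calls give a radius. A {\bf step} is an oracle call, an arithmetic operation, a comparison, or a rounding $\lfloor\cdot\rfloor$. An algorithm is {\bf strongly polynomial} if its number of steps is polynomial in $n$ and the number of pieces, and the sizes of all its numbers are polynomial in the sizes of the input and of the oracle answers.

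\subsection{Starting points}

We start from the main theorem of \cite{FM}, in its two conjugate forms.

\begin{theorem}[Frank and Murota \cite{FM}]\label{FMthm}
Let $Qx\ge p$ be a box-TDI system with integral $Q$ and $p$, defining $R\neq\emptyset$. If $\Phi$ is finite and bounded from below on $R_\ZZ$, then
\begin{align}
\min\{\Phi(z):z\in R_\ZZ\}&=\max\{\mu_R(w)-\Phi^\bullet(w):w\in\ZZ^S\},\label{muform}\\
\min\{\Phi(z):z\in R_\ZZ\}&=\max\{yp-\Phi^\bullet(yQ):y\ge0\text{ integral}\}.\label{yform}
\end{align}
\end{theorem}

The strongest extension known to us was proved by Fourier--Motzkin elimination.

\begin{theorem}[Murota and Tamura \cite{MT22}]\label{MTthm}
Let $f$ be an integer-valued integrally convex function or the discrete conjugate of one. Then
\begin{equation}\label{fform}
\min\{f(z)+\Phi(z):z\in\ZZ^S\}=\max\{\mu_f(w)-\Phi^\bullet(w):w\in\ZZ^S\}
\end{equation}
whenever the minimum is finite. In particular, \eqref{muform} holds for box-integer polyhedra.
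\end{theorem}

These are existence theorems. Frank and Murota \cite[Section 1.2]{FM} asked for strongly polynomial algorithms in two cases. The first is the weighted square-sum over the integral points of an integral base-polyhedron (an M-convex set). If rounding is allowed, this can already be handled by Fujishige's algorithm \cite{Fuj} together with a proximity theorem \cite{MST}. The second is the square-sum over the intersection of two M-convex sets (an M$_2$-convex set). Here we know only of weakly polynomial algorithms, such as that of Iwata \cite{Iwa}.

For continuous variables, V\'egh \cite{Veg} gave a strongly polynomial algorithm for network flows with separable convex quadratic costs. Recently Cui, Li, and Miao \cite{CLM} extended this to the constraints $Ax=b$, $x\ge0$, with a number of steps polynomial in the size of $A$. This is the result closest to our main tool, Theorem~\ref{tool}. It allows zero quadratic weights, but it needs an explicit matrix. It therefore does not cover submodular constraints, since even matroid polytopes may have no extended formulation of polynomial size \cite{Rot}.

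From these works we take the plan of finding, near a trial point and at a suitable scale, new information about the optimum. They reveal variables that are positive at the optimum. We instead approximate the optimal dual vector and round it, in the spirit of Frank and Tardos \cite{FT}, to the normal of a smaller face containing the optimum. Piecewise linear approximation combined with proximity goes back to Hochbaum and Shanthikumar \cite{HS}.

\section{Polyhedra given by an oracle}

Let $\Delta$ be a positive integer. A non-empty polyhedron is a {\bf $\Delta$-polyhedron} if it has a description $Qx\ge p$ in which $Q$ is integral and all subdeterminants of $Q$ lie in $[-\Delta,\Delta]$. The number of rows and the vector $p$ are arbitrary, and the algorithms know neither $Q$ nor $p$. Faces, translates, and non-empty intersections with boxes are again $\Delta$-polyhedra. Put
\[
\kappa:=n\Delta,\qquad D:=\kappa^n,\qquad \cB:=\{b\in\ZZ^S:\|b\|\le\Delta\},
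\]
and, for $v\in\RR^S$,
\[
\Gamma(v):=\{v'\in\RR^S: bv'\ge0\text{ for every }b\in\cB\text{ with }bv\ge0\}.
\]

\subsection{Properties and operations}

The first proposition collects standard consequences of Cramer's rule.

\begin{proposition}\label{cramer}
Let $R$ be a $\Delta$-polyhedron.

{\rm(a)} The recession cone of $R$, and the cone of feasible directions at any point of $R$, are generated by members of $\cB$.

{\rm(b)} Let $L$ be the linear space parallel to a face of $R$, and let $V$ be $L$ or $L^\perp$. Each $v\in V$ is a sum of at most $n$ terms $\lambda g$, where $\lambda>0$, $0\ne g\in V\cap\cB$, and $g(s)v(s)>0$ whenever $g(s)\ne0$.

{\rm(c)} The cone $\Gamma(v)$ lies in an orthant and is generated by integral vectors of norm at most $D$. A $v$-minimizer of $R$ is a $v'$-minimizer for every $v'\in\Gamma(v)$.

{\rm(d)} Let the face $F$ be the set of $a$-minimizers of $R$, where $a$ is integral, and let $K>\kappa\|v\|$. Then the $v$-minimizers of $F$ are precisely the $(Ka+v)$-minimizers of $R$.
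\end{proposition}

\begin{proof}
The cones in (a) have the form $\{x:Q'x\ge0\}$ for a row-submatrix $Q'$ of $Q$. By Cramer's rule, each extreme ray of the intersection of such a cone with an orthant contains a non-zero member of $\cB$.

For (b), apply Carath\'eodory's theorem to the cone of vectors in $V$ whose non-zero components have the same sign as in $v$. If $V=L$, its extreme rays are handled as in (a). If $V=L^\perp$, then $V$ is the row space of a submatrix $Q'$ of $Q$ with, say, $k$ independent rows. A vector on an extreme ray has minimal support, so it vanishes on a set $J$ of $k-1$ independent columns. It is therefore proportional to $(\det(Q'_J,Q'_s))_{s\in S}\in\cB$.

For (c), note that $\cB$ contains the unit vectors and their negatives, and that a matrix with rows in $\cB$ has subdeterminants of absolute value at most $n!\Delta^n\le D$. The last assertion of (c) follows from (a).

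In (d), for $b\in\cB$ the number $ab$ is an integer and $|vb|<K$. So $(Ka+v)b\ge0$ holds if and only if either $ab>0$, or $ab=0$ and $vb\ge0$. Apply this to the generators of the cone of feasible directions at a point of $R$.
\end{proof}

\begin{proposition}\label{boxdelta}
A non-empty box-integer polyhedron is a $\Delta$-polyhedron for $\Delta=(n!)^{n+1}$.
\end{proposition}

\begin{proof}
Each minimal face of $R$ contains an integral point $z$. Since $R\cap(z+[-1,1]^S)$ is integral, the cone of feasible directions at $z$ is generated by $\{0,\pm1\}$-vectors. Hence it is described by inequalities with integral coefficients of absolute value at most $n!$. The polyhedron $R$ is the intersection of these cones, each translated to its point $z$.
\end{proof}

From now on $c$ is a positive vector on $S$, and $C$ is the diagonal matrix with diagonal $c$. The next proposition is a form of the theorem of Stewart \cite{Ste} and Todd \cite{Tod} that weighted projections are bounded independently of the weights.

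\begin{proposition}\label{subspace}
Let $L$ be parallel to a face of a $\Delta$-polyhedron. If $x\in L$, $v\in L^\perp$, and $v=Cx+e$, then $\|v\|\le\kappa\|e\|$ and $\|x\|\le\kappa\|C^{-1}e\|$.
\end{proposition}

\begin{proof}
Let $\lambda g$ be a term of the decomposition of $v$ in Proposition~\ref{cramer}(b). Then
\[
0=gx=\sum_{s\in S} g(s)\,\frac{v(s)-e(s)}{c(s)}.
\]
On the support of $g$ we have $|v(s)|\ge\lambda$. If $\lambda>\|e\|$, each summand with $g(s)\ne0$ would be positive. Hence $\lambda\le\|e\|$, and so $\|v\|\le n\Delta\|e\|$. The second bound follows in the same way from $x=C^{-1}v-C^{-1}e$, with $L$ and $L^\perp$ interchanged.
\end{proof}

\begin{lemma}\label{stable}
Let $x_d$ denote the minimizer of $\frac12xCx+dx$ over a $\Delta$-polyhedron $R$, and let $v_d:=Cx_d+d$. Then, for all $d,d'\in\RR^S$,
\[
\|v_d-v_{d'}\|\le\kappa\|d-d'\|,\qquad \|x_d-x_{d'}\|\le\kappa\|C^{-1}(d-d')\|.
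\]
\end{lemma}

\begin{proof}
We have $x=x_d$ precisely if $x$ is a $(Cx+d)$-minimizer of $R$. For a face $F$, let $E_F$ be the set of vectors $v-Cx$ where $x\in F$ and all points of $F$ are $v$-minimizers of $R$. These finitely many polyhedra cover $\RR^S$. Suppose that $d,d'\in E_F$, and let $L$ be parallel to $F$. Then $x_d-x_{d'}\in L$ and $v_d-v_{d'}\in L^\perp$, so Proposition~\ref{subspace} gives both bounds. In general, cut the segment $[d,d']$ into finitely many segments, each lying in some $E_F$, and add up the bounds.
\end{proof}

\subsection{Minimizing in a small box}

Let $R$ be a $\Delta$-polyhedron given by $\Delta$ and an optimization oracle. A number or vector is {\bf small} if its size is bounded by a polynomial in $n$ and $\log\Delta$. A computation is {\bf fast} if it takes a number of steps polynomial in $n$ and $\log\Delta$, queries the oracle only at small vectors, and keeps all numbers of polynomial size. For box-integer polyhedra, fast computations are strongly polynomial by Proposition~\ref{boxdelta}. We use three known algorithms.

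\begin{itemize}
\item[(GLS)] \cite[Theorem 6.4.1]{GLS} Given a bound on the size of the vertices of a polytope $X\subseteq\RR^n$, and a strong separation oracle for $X$ whose answers have size polynomial in that bound and in the size of the query, one can find a point of $X$ or conclude $X=\emptyset$ in oracle-polynomial time.
\item[(FT)] \cite{FT} Given a rational $g\in\RR^n$ and a positive integer $k$, one can find an integral $\bar g$ with $\|\bar g\|\le2^{4n^3}k^{n(n+2)}$ such that $\bar gb$ and $gb$ have the same sign for all integral $b$ of $l_1$-norm less than $k$. The number of steps is polynomial in $n$ and $\log k$, and all numbers have polynomial size.
\item[(LLL)] \cite{LLL} Given a rational $x\in\RR^n$ and a rational $0<\eta<1$, one can find in polynomial time an integer $\sigma$ and an integral vector $\bar a$ with $1\le\sigma\le2^{n^2}\eta^{-n}$ and $\|\sigma x-\bar a\|\le\eta$.
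\end{itemize}

The next lemma is essentially due to Gr\"otschel, Lov\'asz, and Schrijver; see also Jiang \cite{Jia}. We derive the form we need.

\begin{lemma}\label{ellipsoid}
Let $H$ be small, let $I\subseteq[-H,H]^S$ be an integral box, and let $G$ be a convex function with $\dom G\subseteq I$. If $\dom G\neq\emptyset$, suppose that the minimizers of $G$ form a non-empty polytope $X$, each vertex of which has a common denominator at most $D$. Suppose that for each small $y\in I$ there is a fast computation of either the finite value $G(y)$ and a subgradient $g$ at $y$, or a vector $g$ with $gv<gy$ for all $v\in\dom G$. Then a fast algorithm finds a small minimizer of $G$ or concludes $\dom G=\emptyset$.
\end{lemma}

\begin{proof}
Run (GLS) for $X$, with $X=\emptyset$ if $\dom G=\emptyset$. Answer a query $y\notin I$ with a violated bound. For $y\in I$, compute $g$. If $g=0$, then $y\in X$ or $\dom G=\emptyset$, and we stop. Otherwise answer with the vector $\bar g$ given by (FT) for $k=2nHDk_y+1$, where $k_y$ is the common denominator of $y$.

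If $y\notin X$, then $g(v-y)<0$ for each vertex $v$ of $X$. A positive multiple of $v-y$ is integral and has $l_1$-norm less than $k$, so $\bar g(v-y)<0$ as well. Thus, until a point of $X$ is queried, our answers are those of a separation oracle for $X$, and the bound on their size is independent of $G$. Consequently, if $X\ne\emptyset$, then (GLS) queries or outputs a point of $X$ within a time polynomial in $n$ and $\log\Delta$. We stop it at that time and return the point of least value among those it produced. If none has finite value, then $\dom G=\emptyset$.
\end{proof}

In the next two lemmas, $\Theta$ is a rational-valued separable discrete convex function that is finite on the box in question, and whose summands can be evaluated fast.

\begin{lemma}\label{dualbox}
Let the face $F$ be the set of $a$-minimizers of $R$ for a given small integral $a$. There are fast algorithms to

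{\rm(a)} minimize $\overline\Theta(v)-\mu_F(v)$ over the real points of an integral box in $[-H,H]^S$, where $H$ is small;

{\rm(b)} decide whether a rational $x$ lies in $F$, and separate it from $F$ if it does not;

{\rm(c)} find the affine hull of $F$.
\end{lemma}

\begin{proof}
(a) We check the hypotheses of Lemma~\ref{ellipsoid}. Let $K:=\kappa H+1$. For $y$ in the box, call the oracle with $Ka+y$ and use Proposition~\ref{cramer}(d). If it returns a point $x$, then $\mu_F(y)=yx$ and $-x$ is a subgradient of $-\mu_F$ at $y$. If it returns a direction $r$, then $(Ka+y)r<0\le(Ka+v)r$ for every $v$ in the box with finite $\mu_F(v)$. So we can take $g=-r$.

The objective is polyhedral, so its minimizers form a polytope. Let $v$ be a vertex of it. By Proposition~\ref{cramer}(c), the objective is affine on $\Gamma(v)\cap\operatorname{conv}N(v)$, a polytope that contains $v$ and lies in the box. Hence $v$ is a vertex of this polytope too, and it has a common denominator at most $D$.

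(b) Minimize $vx-\mu_F(v)$ over $\|v\|\le1$ by (a). The minimum is negative precisely if $x\notin F$, and then a minimizer separates.

(c) Let $L$ be parallel to $F$. The convex function $\omega(v):=-\mu_F(v)-\mu_F(-v)$ is non-negative and vanishes exactly on $L^\perp$. As $\Gamma(-v)=-\Gamma(v)$, the proof of (a) applies to $\omega$. Order $S$, and for each $s$ minimize $\omega$ over the box
\[
v(t)=0\ \ (t<s),\qquad v(s)=1,\qquad |v(t)|\le\Delta\ \ (t>s).
\]
If some vector of $L^\perp$ has its first non-zero component at $s$, then so does some $g\in L^\perp\cap\cB$, by Proposition~\ref{cramer}(b), and $g/g(s)$ lies in the box. Therefore the zeros $v$ of $\omega$ that we find form a basis of $L^\perp$. The equations $vx=\mu_F(v)$ describe the affine hull.
\end{proof}

\begin{lemma}\label{primalbox}
Let $R$ be box-integer and let $I$ be an integral box with small side lengths. A fast algorithm minimizes $\Theta$ over $R_\ZZ\cap I$ or concludes that this set is empty.
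\end{lemma}

\begin{proof}
Translate a corner of $I$ to the origin. Each $x\in R\cap I$ is a convex combination of points of $R\cap N(x)\subseteq I$, and $\overline\Theta$ is affine on $\operatorname{conv}N(x)$. If $x$ minimizes $\overline\Theta$ over $R\cap I$, then so does each point used in this combination. Thus the minimizers form an integral polytope, and Lemmas~\ref{ellipsoid} and \ref{dualbox}(b) yield a minimizer $x$. For any fixed $s$, one of the points $z$ used for $x$ has $z(s)=\lfloor x(s)\rfloor$. Shrink $I$ by fixing coordinate $s$ at this value, and repeat with the next coordinate.
\end{proof}

\subsection{The main tool}

The following theorem concerns real minimizers and needs no integrality of $R$.

\begin{theorem}\label{tool}
Let $R$ be a $\Delta$-polyhedron given by $\Delta$ and an optimization oracle, and let $c>0$ and $d$ be rational vectors. There is a fast algorithm that computes the minimizer $x^*$ of $q(x):=\frac12xCx+dx$ over $R$.
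\end{theorem}

\begin{proof}
We maintain a small integral vector $a$ such that the face $F$ of $a$-minimizers contains $x^*$. Initially $a=0$. Each phase either finds $x^*$ or lowers the dimension of $F$.

Compute the affine hull of $F$ by Lemma~\ref{dualbox}(c), and the minimizer $x^0$ of $q$ over it by Gaussian elimination. If $x^0\in F$, then $x^0=x^*$ and we stop. Otherwise, let $F_0:=F-x^0$, let $L\supseteq F_0$ be the linear space parallel to $F$, and write
\[
\mu(v):=\mu_{F_0}(v)=\mu_F(v)-vx^0.
\]
For $x\in L$ we have $q(x^0+x)=q(x^0)+\frac12xCx$. Hence $\xi:=x^*-x^0$ minimizes $\frac12xCx$ over $F_0$. That is, $\xi$ is a $v^*$-minimizer of $F_0$ for $v^*:=C\xi\ne0$. Below, Lemma~\ref{stable} is always applied to $F_0$, so that $v_0=v^*$.

We first estimate $\|v^*\|$. Using Lemma~\ref{dualbox}(a), compute
\[
m_s:=\max\{\mu(v):\|v\|\le1,\ v(t)=0\text{ whenever }c(t)<c(s)\}\qquad(s\in S),
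\]
and let $M:=\frac1n\max_s c(s)m_s\ge0$.

\begin{claim}\label{scale}
$M\le\|v^*\|\le n\kappa DM$. In particular, $M>0$.
\end{claim}

\begin{proof}
If $v$ attains $m_s$, then $m_s\le v\xi=\sum_t v(t)v^*(t)/c(t)\le n\|v^*\|/c(s)$. This gives the first inequality.

Suppose that $F_0$ misses the box $\{x:\|Cx\|\le nDM\}$. By separation, some $v$ satisfies
\begin{equation}\label{sep}
\mu(v)>nDM\sum_{t\in S}|v(t)|/c(t).
\end{equation}
By Proposition~\ref{cramer}(c), both sides are linear on $\Gamma(v)$. So \eqref{sep} also holds for an integral generator $g\ne0$ of $\Gamma(v)$ with $\|g\|\le D$. Let $s$ minimize $c$ on the support of $g$. Then $Dm_s\ge\mu(g)>nDM/c(s)$, contradicting the definition of $M$.

So there is an $x\in F_0$ with $\|Cx\|\le nDM$. For $e:=-Cx$ we have $x_e=x$ and $v_e=0$. Lemma~\ref{stable} gives $\|v^*\|\le\kappa\|e\|\le n\kappa DM$.
\end{proof}

Next we approximate $v^*$ by solving a piecewise linear version of the dual problem. Let
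\[
T:=2^{n^2}(4\kappa)^{n+2},\qquad H:=n\kappa DT+\kappa,\qquad\delta:=M/T,\qquad
\Theta(u):=\sum_{s\in S}\frac{\delta\,u(s)^2}{2c(s)}\quad(u\in\ZZ^S).
\]
The closed convex function $\overline\Theta-\mu$ is finite at $0$ and is at least $\overline\Theta(u)-u\xi$. Therefore it attains its minimum over $\RR^S$.

\begin{claim}\label{near}
Every minimizer $u$ of $\overline\Theta-\mu$ satisfies $\|u-v^*/\delta\|\le\kappa/2$.
\end{claim}

\begin{proof}
By optimality, some $u$-minimizer $x$ of $F_0$ is a subgradient of $\overline\Theta$ at $u$. The linear interpolation of $k^2/2$ has slope $k+\frac12$ on $[k,k+1]$. Hence $e:=\delta u-Cx$ satisfies $\|e\|\le\delta/2$. As $x$ is a $(Cx+e)$-minimizer, we have $v_e=\delta u$. Lemma~\ref{stable} gives $\|\delta u-v^*\|\le\kappa\delta/2$.
\end{proof}

By the two claims, all minimizers lie in $[-H,H]^S$. So Lemma~\ref{dualbox}(a) finds a small minimizer $u$. Apply (LLL) to $u/T$ with $\eta=1/(4\kappa)$. This gives an integer $\sigma$ with $1\le\sigma\le T/(16\kappa^2)$ and an integral $\bar a$ with $\|\bar a-\sigma u/T\|\le1/(4\kappa)$.

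\begin{claim}
The $\bar a$-minimizers of $F$ form a proper face of $F$ that contains $x^*$.
\end{claim}

\begin{proof}
Let $\hat v:=\sigma v^*/M$. Claim~\ref{scale} gives $\|\hat v\|\ge1$, and Claim~\ref{near} gives
\[
\|\bar a-\hat v\|\le\frac1{4\kappa}+\frac\sigma T\cdot\frac\kappa2<\frac1{2\kappa}.
\]
In particular, $\bar a\ne0$. If $b\in\cB$ and $bv^*\ge0$, then $b\bar a>-\frac12$, and so $b\bar a\ge0$ by integrality. Thus $\bar a\in\Gamma(v^*)$, and $x^*$ is an $\bar a$-minimizer of $F$ by Proposition~\ref{cramer}(c).

Suppose that $\bar a\in L^\perp$. The vector $C^{-1}\hat v$ is a multiple of $\xi$, so it lies in $L$. Proposition~\ref{subspace} with $e=\bar a-\hat v$ yields $\|\bar a\|<\frac12$, which is impossible for a non-zero integral vector. Hence $\bar ax$ is not constant on $F$.
\end{proof}

The phase ends by replacing $a$ with $(\kappa\|\bar a\|+1)a+\bar a$. By Proposition~\ref{cramer}(d), this vector defines the new face. There are at most $n$ replacements. Moreover $\|\bar a\|\le H+1$, where $H$ is small and depends only on $n$ and $\Delta$. So $a$ stays small.

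Only $a$ is passed from one phase to the next. Within a phase, $x^0$ comes from one Gaussian elimination, and $M$, $\delta$, the function values and the subgradients are explicit expressions in $c$, $x^0$, oracle answers and small numbers. Thus all numbers have polynomial size.
\end{proof}

\begin{remark}
Every $0/1$-polytope is box-integer. Hence strongly polynomial linear optimization over a class of $0/1$-polytopes implies strongly polynomial weighted Euclidean projection onto them. Matching polytopes of general graphs are an example. \hfill$\bullet$
\end{remark}

\section{Min-max theorem for $\Phi$}

\subsection{Preparation}

A vector $z$ lies {\bf between} $x$ and $y$ if it belongs to the smallest box containing them. We say that $f:\ZZ^S\to\ZZ\cup\{+\infty\}$ has the {\bf interpolation property} if the following holds.
\begin{quote}
Let $x,y\in\dom f$, $s\in S$, and $w\in\ZZ^S$. Let $k=\lambda x(s)+(1-\lambda)y(s)$ be an integer with $x(s)<k<y(s)$. Then some integral $z$ between $x$ and $y$ satisfies
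\begin{equation}\label{IP}
z(s)=k\quad\text{and}\quad f_w(z)\le\lambda f_w(x)+(1-\lambda)f_w(y).
\end{equation}
\end{quote}
An integrally convex function has this property: by averaging, a suitable $z$ exists in $N(\lambda x+(1-\lambda)y)$.

We shall construct the dual optimum one coordinate at a time, as in the proof of the Hahn--Banach theorem. Each step uses the well-known univariate case.

\begin{proposition}\label{onedim}
Let $h$ and $\varphi$ be integer-valued discrete convex functions, and let $j$ minimize $h+\varphi$ with a finite value. Then there is an integer $\pi$ with
\begin{equation}\label{pi}
\max\{\varphi'(j-1),-h'(j)\}\le\pi\le\min\{\varphi'(j),-h'(j-1)\}.
\end{equation}
For any such $\pi$, the integer $j$ minimizes both $h(k)+\pi k$ and $\varphi(k)-\pi k$.
\end{proposition}

\begin{proof}
Each term on the left is at most each term on the right, by convexity or by the minimality of $j$. The left side is an integer or $-\infty$, and the right side is an integer or $+\infty$. Finally, \eqref{pi} says that $j$ is a local minimizer of the two convex functions.
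\end{proof}

Let $U:=\{-1,0,1\}^S$ and $g:U\to\ZZ\cup\{+\infty\}$. A {\bf slice} of $g$ arises by adding an integral linear function and fixing some (possibly no) coordinates, where the value becomes $+\infty$ at the points that violate the fixing. Let
\[
g^s(k):=\min\{g(z):z\in U,\ z(s)=k\}\qquad(k=-1,0,1).
\]
We call $g$ {\bf good} if $2\hat g^s(0)\le\hat g^s(-1)+\hat g^s(1)$ for every slice $\hat g$ and every $s\in S$. Slices of good functions are good. Functions on $\{-1,0,1\}$ are extended to $\ZZ$ by $+\infty$.

\begin{lemma}\label{good}
Let $g$ be good, let $r\in S$, and let $\varphi:\{-1,0,1\}\to\ZZ$ be discrete convex. Then $g(z)+\varphi(z(r))$ is good.
\end{lemma}

\begin{proof}
A slice of the sum is a slice of $g$ plus $\varphi(z(r))$. So it suffices to prove $2h(0)\le h(-1)+h(1)$ for $h:=(g+\varphi(z(r)))^s$. If $s=r$, then $h=g^s+\varphi$ and we are done. Let $s\ne r$. We may assume that $h(-1)$ and $h(1)$ are finite. Then $g^s(0)$ is finite, as $g$ is good.

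Let $\hat g$ be the slice of $g$ obtained by fixing $z(s)=0$. Then $\hat g^r$ is discrete convex, and the minimum of $\hat g^r+\varphi$ is $h(0)$. Let $j$ attain it, take $\pi$ from Proposition~\ref{onedim}, and let $\beta:=\varphi(j)-\pi j$. Since $\varphi(i)\ge\beta+\pi i$ for all $i$,
\[
h(k)\ge\beta+(g+\pi z(r))^s(k)\qquad(k=-1,0,1).
\]
Equality holds for $k=0$, because $j$ minimizes $\hat g^r(i)+\pi i$. The right-hand side satisfies the required inequality since $g$ is good. Hence so does $h$.
\end{proof}

\subsection{Main results}

The first main result determines the exact range of the min-max formula.

\begin{theorem}\label{exact}
Let $f:\ZZ^S\to\ZZ\cup\{+\infty\}$ have a non-empty domain. The formula
\[
\min\{f(z)+\Phi(z):z\in\ZZ^S\}=\max\{\mu_f(w)-\Phi^\bullet(w):w\in\ZZ^S\}
\]
holds for every integer-valued separable discrete convex $\Phi$ with a finite minimum on the left if and only if $f$ has the interpolation property.
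\end{theorem}

\begin{proof}
Necessity. Suppose that \eqref{IP} fails for some $x,y,s,w,k$. Let $m:=\lambda x+(1-\lambda)y$, and let $\gamma$ be the right-hand side of the inequality in \eqref{IP}. Define $\Phi(z):=wz+K|z(s)-k|$ for $z$ between $x$ and $y$, and $\Phi(z):=+\infty$ otherwise. For a large integer $K$, the minimum of $f+\Phi$ is finite and exceeds $\gamma$. On the other hand, $\Phi(z)=wz$ on $N(m)$. So every $v\in\ZZ^S$ satisfies
\[
\Phi^\bullet(v)\ge(v-w)m,\qquad
\mu_f(v)\le\lambda f_v(x)+(1-\lambda)f_v(y)=\gamma+(v-w)m.
\]
Thus the maximum is at most $\gamma$, and the formula fails.

Sufficiency. For all $z$ and $w$ we have
\begin{equation}\label{weak}
f(z)+\Phi(z)=f_w(z)-[wz-\Phi(z)]\ge\mu_f(w)-\Phi^\bullet(w).
\end{equation}
Let $z^*$ minimize $f+\Phi$. After a translation we may assume $z^*=0$. We need an integral $w^*$ such that $0$ minimizes both $f_{w^*}$ and each $\varphi_s(k)-w^*(s)k$, since then \eqref{weak} holds with equality.

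Restrict all functions to $U$. The restriction of $f$ is good. Indeed, if $\hat g$ is a slice of it and $\hat g^s(-1)$, $\hat g^s(1)$ are finite, apply \eqref{IP} to points $x,y$ attaining these values. A point between them respects the fixed coordinates.

Replace each infinite value $\varphi_s(\pm1)$ by an integer so large that $\varphi_s$ stays convex on $\{-1,0,1\}$ and $0$ still minimizes $f+\Phi$ over $U$. We now replace the functions $\varphi_s$ one by one with linear functions, keeping $0$ a minimizer. When $s$ is treated, write the current objective as $g(z)+\varphi_s(z(s))$. By Lemma~\ref{good}, $g$ is good. Furthermore $g^s(0)=g(0)$, and $0$ minimizes $g^s+\varphi_s$. The integer
\begin{equation}\label{wstar}
w^*(s):=\max\{\varphi_s(0)-\varphi_s(-1),\ g(0)-g^s(1)\}
\end{equation}
is the left side of \eqref{pi} for $h=g^s$ and $j=0$. Hence $0$ minimizes $g(z)+w^*(s)z(s)$ over $U$, and we replace $\varphi_s(k)$ with $w^*(s)k$. Also, $0$ minimizes $\varphi_s(k)-w^*(s)k$ over $\{-1,0,1\}$. This remains true for the original $\varphi_s$, and by convexity it then holds over $\ZZ$.

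At the end, $0$ minimizes $f_{w^*}$ over $U$. Suppose that $f_{w^*}(y)<f_{w^*}(0)$ for some $y\in\ZZ^S$, and choose such a $y$ of least $l_1$-norm. Then $|y(s)|\ge2$ for some $s$. The interpolation property gives a point $z\ne y$ between $0$ and $y$ with $f_{w^*}(z)<f_{w^*}(0)$, a contradiction.
\end{proof}

\begin{remark}
The necessity part shows that both classes in Theorem~\ref{MTthm} have the interpolation property. Here is a function that has the property and lies in neither class. Let $\dom f$ consist of $x=(0,0,0,0)$, $y=(2,1,1,1)$, and the four points
\[
(1,0,0,0),\quad(1,1,1,0),\quad(1,1,0,1),\quad(1,0,1,1).
\]
Let $f(1,0,0,0)=1$, and let $f=0$ at the other five points. In \eqref{IP} only the pair $x,y$ with $k=1$ in the first coordinate has to be checked. The four points lie between $x$ and $y$ and have mean $y/2$, so the mean of $f_w$ on them is $wy/2+1/4$. The least of these four values is an integer, so it is at most $wy/2$, as required.

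The four points are affinely independent and the mean of $f$ on them is $1/4>0$. Hence $f$ is not integrally convex. The conjugate $f^\bullet$ is non-negative and vanishes at $0$ and at $(-2,1,1,1)$. To express their midpoint $m$ as a convex combination of points of $N(m)$, one must use a point $(-1,w_2,w_3,w_4)$ with at least two components equal to $1$, and there $f^\bullet\ge1$. So $f^\bullet$ is not integrally convex either. Since $h^{\bullet\bullet}=h$ for every integer-valued integrally convex $h$ \cite{MT20}, the function $f$ is not the conjugate of such an $h$. \hfill$\bullet$
\end{remark}

For polyhedra, in contrast, the sufficient condition of Murota and Tamura is also necessary.

\begin{corollary}\label{poly}
Let $R=\{x:Qx\ge p\}$ with $Q$ and $p$ integral and $R_\ZZ\ne\emptyset$. Formula \eqref{muform} holds for all $\Phi$ with a finite minimum if and only if $R$ is box-integer. Formula \eqref{yform} holds for all such $\Phi$ if and only if $R$ is box-integer and $Qx\ge p$ is TDI.
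\end{corollary}

\begin{proof}
If $R$ is box-integer, Theorem~\ref{exact} for the indicator function of $R_\ZZ$ gives \eqref{muform}. If the system is also TDI, an optimal $w$ equals $yQ$ for some integral $y\ge0$ with $yp=\mu_R(w)$. This gives \eqref{yform}.

Conversely, let $m\in R$ lie outside the convex hull of $R\cap N(m)$. Choose an integral $w$ with $wz>wm$ for all $z\in R\cap N(m)$. Take a finite integral box containing $N(m)$ and a point of $R_\ZZ$. On this box, let $\Phi(z)$ be $wz$ plus $K$ times the $l_1$-distance of $z$ from $N(m)$, and let $\Phi=+\infty$ elsewhere. For a large integer $K$, the minimum in \eqref{muform} exceeds $wm$. But $\mu_R(v)-\Phi^\bullet(v)\le vm-(v-w)m=wm$ for every $v$, so \eqref{muform} fails.

Finally, \eqref{yform} implies \eqref{muform} because $yp\le\mu_R(yQ)$. For linear $\Phi$, it implies total dual integrality.
\end{proof}

\begin{remark}
Frank and Murota also state that an optimal $y$ needs at most $2n$ positive components. If $R$ is full-dimensional, this holds in Corollary~\ref{poly} as well, by the theorem of Cook, Fonlupt, and Schrijver \cite{CFS}. We do not improve that bound. Some hypothesis of this kind is needed. For the box-TDI system $6x\ge0$, $10x\ge0$, $-15x\ge0$ in one variable and $\Phi(z)=z$, all three components of $y$ must be positive. \hfill$\bullet$
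\end{remark}

The second main result makes the formula constructive on all the polyhedra of Corollary~\ref{poly}.

\begin{theorem}\label{algo}
Let $R$ be a box-integer polyhedron, for example an integral box-TDI polyhedron, given by an optimization oracle. Suppose that the minimum of $\Phi$ over $R_\ZZ$ is finite.

{\rm(A)} If $\Phi$ is piecewise quadratic and a radius of $R$ is given, then a $\Phi$-minimizer $z^*\in R_\ZZ$ can be computed in strongly polynomial time. No radius is needed if $R$ is bounded, or if $\Phi(z)=\frac12zCz+dz$ with $c>0$.

{\rm(B)} For arbitrary $\Phi$, given a $\Phi$-minimizer $z^*$ and the values $\varphi_s(z^*(s)+k)$ for $s\in S$ and $k\in\{-1,0,1\}$, one can compute in strongly polynomial time an integral $w^*$ with
\[
\Phi(z^*)=\mu_R(w^*)-\Phi^\bullet(w^*).
\]
\end{theorem}

\begin{proof}
Take $\Delta$ from Proposition~\ref{boxdelta}. We begin with a single quadratic function.

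\begin{claim}\label{quad}
For rational $c>0$ and $d$, the function $q(z)=\frac12zCz+dz$ can be minimized over $R_\ZZ$ in strongly polynomial time.
\end{claim}

\begin{proof}
Let $z$ be a minimizer over $R_\ZZ$. As in the proof of Lemma~\ref{primalbox}, box-integrality implies that $z$ minimizes $\overline q$ over $R$. So $z$ is a $w$-minimizer for some subgradient $w$ of $\overline q$ at $z$. Such a subgradient has the form $Cz+d'$ with $\|C^{-1}(d'-d)\|\le\frac12$. In the notation of Lemma~\ref{stable}, $z=x_{d'}$, and therefore $\|z-x_d\|\le\kappa/2$. Compute $x_d$ by Theorem~\ref{tool}, and apply Lemma~\ref{primalbox} to the box $\lfloor x_d\rfloor+[-\kappa,\kappa]^S$.
\end{proof}

Now let $\Phi$ have $m$ pieces in total. Enlarge the radius $\rho$ so that it bounds the absolute values of all finite endpoints of pieces and of all coefficients $\alpha,\beta$.

\begin{claim}
Some $\Phi$-minimizer has norm at most $\rho':=2\kappa^2\rho$.
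\end{claim}

\begin{proof}
Let $z$ be a minimizer of least $l_1$-norm. Let the box $I\ni z$ be the intersection of an orthant with a product of pieces, and let $\alpha_s,\beta_s$ be the coefficients of these pieces. In the description $Qx\ge p$ of $R$ as a $\Delta$-polyhedron, we may assume that each inequality is tight somewhere, so $\|p\|\le\kappa\rho$. By Cramer's rule, the vertices of $R\cap I$ have norm at most $\kappa^2\rho$. By Proposition~\ref{cramer}(a), $z$ is a convex combination of these vertices plus at most $n$ terms $\lambda g$, where $\lambda>0$ and $0\ne g\in\cB$ is a recession direction of $R\cap I$. All these vectors lie in the same orthant. It suffices to show that $\lambda<\kappa\rho$ in each term.

Suppose that $\lambda\ge\kappa\rho$. Then $z-g\in R_\ZZ\cap I$ has smaller $l_1$-norm than $z$. Using $g(s)z(s)\ge\lambda g(s)^2$, we get
\[
0>2[\Phi(z)-\Phi(z-g)]\ge(2\lambda-1)\sum_s\alpha_sg(s)^2+\sum_s\beta_sg(s).
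\]
The last sum is at least $-\kappa\rho$, while $2\lambda-1\ge\kappa\rho$. Hence the integer $\sum\alpha_sg(s)^2$ is zero and $\sum\beta_sg(s)<0$. But then $\Phi(z+kg)\to-\infty$ as $k\to\infty$, a contradiction.
\end{proof}

To find $z^*$, we may therefore restrict $\Phi$ to $[-\rho',\rho']^S$. Let $k_{s,0}<\dots<k_{s,m_s}$ be the endpoints of the resulting pieces of $\varphi_s$. As usual, we introduce one variable per piece. Let $P$ be the polyhedron of the vectors $(x,y,t)$ with
\[
x\in R,\qquad 0\le y_{s,j}\le k_{s,j}-k_{s,j-1},\qquad
x(s)=k_{s,0}+\sum_{j=1}^{m_s}y_{s,j}+t(s).
\]
Eliminating $t$ turns $P$ into the product of $R$ and a box. So one oracle call for $R$ answers an oracle call for $P$.

\begin{claim}
$P$ is box-integer.
\end{claim}

\begin{proof}
Let $(x,y,t)\in P$. The vector $x$ is the expectation of a random point of $R\cap N(x)$. For each $s$, the block $b_s:=(x(s),y_{s,1},\dots,y_{s,m_s},t(s))$ satisfies one equation with coefficients $\pm1$ and an integral constant. By total unimodularity, $b_s$ is the expectation of a random solution of this equation in $N(b_s)$. The coordinate $x(s)$ has the same distribution in both experiments, since its values lie in $\{\lfloor x(s)\rfloor,\lceil x(s)\rceil\}$ and its mean is $x(s)$. First draw the point of $R\cap N(x)$, and then draw each block conditionally on its first coordinate. The result lies in $P\cap N(x,y,t)$ and has expectation $(x,y,t)$.
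\end{proof}

Let $\psi_{s,j}(k):=\varphi_s(k_{s,j-1}+k)-\varphi_s(k_{s,j-1})$. On the range of $y_{s,j}$, this is a convex polynomial of degree at most two, with absolute value at most $2\rho'^3$. Let
\[
K:=4(n+m)\rho'^3+1,\qquad\Psi(x,y,t):=Kt^2+\sum_{s,j}\psi_{s,j}(y_{s,j}).
\]
Some point of $P_\ZZ$ has $t=0$, so by the choice of $K$ every $\Psi$-minimizer in $P_\ZZ$ has $t=0$. For $t=0$, the sum $\sum_j\psi_{s,j}(y_{s,j})$ consists of $x(s)-k_{s,0}$ increments $\varphi'_s(k)$ with distinct $k\ge k_{s,0}$. By convexity, its least value for given $x(s)$ is $\varphi_s(x(s))-\varphi_s(k_{s,0})$. Thus the $x$-part of a $\Psi$-minimizer is a $\Phi$-minimizer.

A $\Psi$-minimizer has square-sum less than $K$, and $\Psi$ is integer-valued on $P_\ZZ$. Hence every minimizer of
\[
K\Psi(x,y,t)+x^2+y^2+t^2
\]
over $P_\ZZ$ minimizes $\Psi$. This function is separable and quadratic with positive weights. Claim~\ref{quad}, applied to $P$ in dimension at most $2n+m$, proves (A).

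For (B), we follow the sufficiency proof of Theorem~\ref{exact}, with $f$ the indicator function of $R_\ZZ$ and $z^*$ translated to $0$. Let $\Omega$ be one plus the sum of the absolute values of all finite differences $\varphi_s(\pm1)-\varphi_s(0)$. An infinite $\varphi_s(\pm1)$ may be replaced by $\varphi_s(0)+\Omega$. The only unknown in \eqref{wstar} is $g^s(1)$. It is the minimum of a separable discrete convex function over $\{z\in R\cap U:z(s)=1\}$, which Lemma~\ref{primalbox} computes. So $n$ applications of that lemma give $w^*$, and $\|w^*\|\le\Omega$.
\end{proof}

\begin{remark}
Rounding cannot be avoided in (A). Minimizing $z_1^2+z_2^2$ subject to $z_1+z_2=b$ determines $\lfloor b/2\rfloor$. An algorithm with a bounded number of arithmetic operations and comparisons follows the same branch for all large $b$. Its output is then a rational function of $b$, which $\lfloor b/2\rfloor$ is not. \hfill$\bullet$
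\end{remark}

\section{Special box-TDI polyhedra}

Throughout this section, $\Phi$ is piecewise quadratic and the minimum in question is finite.

\subsection{M$_2$-convex sets and submodular flows}

Submodular flow polyhedra with integral data are box-integer \cite{EG}, and linear optimization over them is strongly polynomial \cite{FT}. The same holds for the intersection of two integral base-polyhedra. For $i=1,2$, let $p_i:2^S\to\ZZ$ be a supermodular function given by an evaluation oracle, and let $B_i$ be its base-polyhedron. Its linear extension is $\hat p_i=\mu_{B_i}$.

\begin{corollary}\label{M2}
A $\Phi$-minimizer among the integral submodular flows with finite integral capacities can be computed in strongly polynomial time. So can optimal solutions to both sides of
\[
\min\{\Phi(z):z\in(B_1\cap B_2)_\ZZ\}
=\max\{\hat p_1(w_1)+\hat p_2(w_2)-\Phi^\bullet(w_1+w_2):w_1,w_2\in\ZZ^S\}.
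\]
\end{corollary}

\begin{proof}
The polyhedra are bounded, so Theorem~\ref{algo} gives $z^*$ and $w^*$. It remains to split $w^*$ in the second case. Let $T_i(s)$ be the smallest set $X\ni s$ with $\sum_{t\in X}z^*(t)=p_i(X)$. It can be found by submodular function minimization \cite{GLS}. The point $z^*$ is a $w_i$-minimizer of $B_i$ precisely if $w_i(t)\ge w_i(s)$ whenever $t\in T_i(s)$. With $w_2=w^*-w_1$, these conditions are difference constraints on $w_1$ with integral constants. They have a real solution by linear programming duality, because $z^*$ is a $w^*$-minimizer of $B_1\cap B_2$. A shortest path computation gives an integral solution, and then $\hat p_1(w_1)+\hat p_2(w_2)=w^*z^*$.
\end{proof}

Taking $\Phi(z)=\sum_s c(s)z(s)^2$ covers both algorithmic questions in \cite[Section 1.2]{FM}.

\subsection{Inverse combinatorial optimization}

Let $R$ be an integral box-TDI polyhedron and let $z_0\in R_\ZZ$. The inverse problem of \cite[Section 6]{FM} asks for an integral cost-function $w$ for which $z_0$ is a $w$-minimizer of $R$ and $\Phi(w)$ is as small as possible.

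\begin{corollary}
If $R$ is given by an optimization oracle, the inverse problem can be solved in strongly polynomial time.
\end{corollary}

\begin{proof}
The cone $W$ of the vectors $w$ for which $z_0$ is a $w$-minimizer is box-integer (\cite{CGR}; see \cite[Section 6.2]{FM}), and $1$ is a radius of it. By Theorem~\ref{algo}, it suffices to build an optimization oracle for $W$. If $w\notin W$, the oracle for $R$ returns a point $x$ with $w(x-z_0)<0$ or a direction $r$ with $wr<0$. Either answer separates $w$ from $W$. So Lemma~\ref{ellipsoid} minimizes any linear function over the integral polytope $W\cap[-1,1]^S$. If the minimum is zero, the origin is a minimizer over $W$. Otherwise the point found is the required recession direction.
\end{proof}

\end{document}
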